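# Low Energy Spheres And The Strong Closing Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chaidez and Tanny that Hofer near-periodic conformal Hamiltonian manifolds have the strong closing property. The proof uses one family of perturbed holomorphic spheres, whose energy stays below the bubbling threshold because the Hamiltonian changes slowly. It needs no spectral invariants, symplectic field theory or Gromov–Witten theory. It also removes the rationality hypothesis and the assumption on orbifold foundations from the original theorem.

## 1. Introduction

A closing lemma asserts that a small perturbation of a dynamical system can turn a recurrent orbit into a closed one. For Hamiltonian systems, the $C^1$ version is due to Pugh–Robinson [PR83], and Herman [Her91] showed that the smooth version can fail. Irie [Iri15] nevertheless proved a strong form of the smooth closing lemma for every Reeb flow in dimension three.

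In higher dimensions, the known results concern special systems; see the survey [Iri25, §7]. Irie's conjecture for ellipsoids [Iri22] was proved in [CDPT22] with contact homology, and related results appear in [Xue22, CS22]. Chaidez and Tanny [CT23] then treated all Hofer near-periodic systems with rational Hamiltonian 2-form. Their proof builds spectral gaps from symplectic field theory and estimates them with Gromov–Witten invariants. In the contact case, it is conditional on foundations for orbifold Gromov–Witten theory and orbifold neck stretching.

In this paper, we prove their closing theorem directly and unconditionally. The only analytic inputs are the monotonicity lemma, compactness in the absence of bubbling, and elementary Fredholm theory.

### 1.1. Conformal Hamiltonian Manifolds

We work in the setting of [CT23]. All functions are smooth, and $\|\cdot\|$ is the supremum norm.

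**Definition 1.** A *conformal Hamiltonian manifold* is a closed $(2n-1)$-manifold $Y$ with a closed 2-form $\omega$ and a 1-form $\theta$ such that
$$\theta\wedge\omega^{n-1}\ \text{ is nowhere zero}\qquad\text{and}\qquad d\theta=c\,\omega\ \text{ for a constant }c\ge0 .$$
Its *Reeb field* $R$ is given by $\iota_R\omega=0$ and $\theta(R)=1$. We call $Y$ *$T$-periodic* if the time-$T$ Reeb flow is the identity. The *graphical deformation* by a function $u:Y\to\mathbb R$ is the conformal Hamiltonian manifold
$$Y_u=\big(Y,\ e^{cu}(\omega+du\wedge\theta),\ e^{cu}\theta\big).$$

A contact form $\alpha$ gives an example with $c=1$, and then $Y_u$ is the contact form $e^u\alpha$. The mapping torus of a symplectomorphism gives an example with $c=0$, and then $Y_u$ corresponds to a Hamiltonian perturbation.

**Definition 2.** $Y$ has the *strong closing property* if, for each non-zero $f:Y\to[0,\infty)$, some $Y_{sf}$ with $s\in[0,1]$ has a closed Reeb orbit that meets $\operatorname{supp}(f)$.

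### 1.2. Hofer Near-Periodicity

**Definition 3.** $Y$ is *Hofer near-periodic* if there are functions $u_i$ and numbers $T_i>0$ such that
$$Y_{u_i}\text{ is $T_i$-periodic},\qquad \|u_i\|\to0\qquad\text{and}\qquad T_i\cdot\|u_i\|\to0 .$$

**Remark 1.1.** This is the definition of [CT23, §5.4] with the Hofer distance written out. The condition $\|u_i\|\to0$ is implicit there and is used in their proof. It is automatic when the $T_i$ are bounded away from zero. Without it, rescaling the round contact form would make every contact form on the standard sphere near-periodic.

**Theorem 4.** *Every Hofer near-periodic conformal Hamiltonian manifold has the strong closing property.*

In [CT23, §5.4], this is proved when $[\omega]$ is rational and either $c=0$ or the orbifold assumption holds. We deduce Theorem 4 from the following statement, which allows general families of deformations and bounds the period.

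**Theorem 5.** *Let $Y$ be a conformal Hamiltonian manifold and fix $\kappa>0$. Let $f_s:Y\to[0,\infty)$, $s\in[0,1]$, be a smooth family with $f_0=0$ and $f_1\not\equiv0$, and set*
$$U=\{y\in Y: f_s(y)>0\text{ for some }s\}.$$
*Then there is a $\delta>0$ with the following property. If some $Y_u$ is $T$-periodic with $T\ge1$ and $T\|u\|<\delta$, then some $Y_{f_s}$ has a closed Reeb orbit of period at most $(1+\kappa)T$ that meets $U$.*

*Proof Sketch.* On a fixed compact part of $\mathbb R\times Y$, the time-$T$ Reeb map is generated by a Hamiltonian of Hofer size $O(T\|u\|)$. Deforming by $f_s$ adds a non-negative term, which may be very large.

We solve Floer's equation on a sphere, switching this term on slowly and off quickly. Switching it off cannot add energy, by positivity. Switching it on adds almost none if no closed orbit meets $U$, since the solution then spends most of its time near closed orbits. The energy is therefore $O(T\|u\|)$, so nothing bubbles and a solution passes through any chosen point. But a solution through a point that the deformation moves must have a definite amount of energy.

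**Remark 1.2 (Scope).** In [CT23], the closing theorem is reached through the vanishing of the ESFT spectral gaps. Our argument bypasses those invariants and makes no claim about them. It also does not recover the associated bound on closing widths, since our $\delta$ depends on the family $f_s$.

### 1.3. Related Work

The closest argument is that of Cineli–Seyfaddini [CS22]. They use Floer-theoretic spectral invariants to prove strong closing for Hamiltonian diffeomorphisms of closed manifolds whose iterates return to the identity in the spectral metric. We follow them in playing a positive perturbation against a small iterate. Proposition 4.1 below replaces their spectral invariants and holds on any symplectic manifold, including a symplectization.

The analytic ideas are classical. The degree argument for perturbed spheres goes back to Gromov [Gro85] and Hofer–Viterbo [HV92], and also underlies the elementary action selector of [AHS19]. Working below the bubbling threshold follows Chekanov [Che98] and Kerman [Ker07]. Slow homotopies are a familiar source of a priori bounds in Floer theory, for example in [CF09]. Stalljohann [Sta26] uses Rabinowitz gradient lines with a point constraint to find closed orbits of $C^0$-small, $C^1$-bounded perturbations of Zoll contact forms.

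**Outline.**

- In **Section 2**, we express the relevant Reeb flows as Hamiltonian flows on the symplectization.
- In **Section 3**, we recall the existence theory for spheres of low energy.
- In **Section 4**, we prove a closing criterion for Hamiltonians.
- In **Section 5**, we prove Theorems 4 and 5.

## 2. Hamiltonians On The Symplectization

In this section, we construct the two Hamiltonians used in the proof. We define $X_H$ by $\iota_{X_H}\Omega=-dH$ and write $\phi^\tau_H$ for its flow. For autonomous $F$ and $F'$ with complete flows, the chain rule shows that
$$\phi_{F'}^{-\tau}\circ\phi_F^\tau\quad\text{is generated by}\quad (F-F')\circ\phi^\tau_{F'}. \tag{2.1}$$

### 2.1. Reeb Flows

The symplectization of $Y$ is
$$M=\mathbb R_r\times Y\qquad\text{with}\qquad \Omega=e^{cr}(dr\wedge\theta+\omega).$$
We write $M_A=[-A,A]\times Y$. For $u:Y\to\mathbb R$, set
$$h_u(r,y)=-\mathfrak f\big(r-u(y)\big)\qquad\text{where}\qquad\mathfrak f(r)=\int_0^re^{cx}\,dx,$$
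and write $h=h_0$.

**Lemma 2.1 (Reeb Flow).** *The flow of $h_u$ preserves $r-u$ and projects to the time-reversed Reeb flow of $Y_u$. In particular, $\phi^T_{h_u}=\operatorname{Id}$ if $Y_u$ is $T$-periodic.*

*Proof.* We have $\iota_R\Omega=-e^{cr}dr=dh$, so $X_h=-R$. This is the case $u=0$. In general, the map $(r,y)\mapsto(r+u(y),y)$ is a symplectomorphism from the symplectization of $Y_u$ to that of $Y$, and it pulls $h_u$ back to $-\mathfrak f(r)$. ∎

### 2.2. Deformations

We first realize the family $f_s$ by compactly supported changes of $h$.

**Lemma 2.2 (Deformation).** *Let $f_s$, $U$ and $\kappa$ be as in Theorem 5. There are $A>0$ and a smooth family $F_s:M\to\mathbb R$, $s\in[0,1]$, with the following properties.*

- *(a) (Positivity) $F_0=h$, $F_s\ge h$ and $F_1\not\equiv h$.*
- *(b) (Support) $F_s=h$ outside $[-A,A]\times U$. The flow of $F_s$ is complete and preserves $M_A$.*
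- *(c) (Orbits) Every $T$-periodic orbit of $F_s$ projects, up to reversal and reparametrization, to a closed Reeb orbit of some $Y_{f_{s'}}$ with period at most $(1+\kappa)T$.*

*Proof.* For $A$ large, there is a function $\chi:\mathbb R\to[0,1]$ supported in $(-A,A)$ with
$$\chi(0)=1\qquad\text{and}\qquad\|\chi'\|\cdot\|\partial_sf\|\le\frac{\kappa}{1+\kappa}.$$
Define $D_s(a,y)=(a+f_{s\chi(a)}(y),\,y)$. The $a$-derivative $m$ of its first component satisfies $m\ge(1+\kappa)^{-1}$. Hence $D_s$ is a diffeomorphism of $M$, equal to the identity outside $[-A,A]\times U$. Set
$$F_s=h\circ D_s^{-1}.$$

The map $D_s$ never decreases $r$, and $D_0=\operatorname{Id}\neq D_1$. Since $h$ is strictly decreasing in $r$, this gives (a). The level sets of $F_s$ are compact and $M_A$ is a union of them, which gives (b).

For (c), the level set $\{F_s=-\mathfrak f(a)\}$ is the graph of $a+w$, where $w=f_{s\chi(a)}$. It is also a level set of $h_w$, so $dF_s$ and $dh_w$ are proportional along it. There we have $\partial_rF_s=-\mathfrak f'(a)/m$ and $\partial_rh_w=-\mathfrak f'(a)$. Thus
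$$X_{F_s}=m^{-1}X_{h_w}\qquad\text{with}\qquad 0<m^{-1}\le1+\kappa,$$
and Lemma 2.1 applies. ∎

### 2.3. Periodic Approximations

The next lemma is our only use of periodicity.

**Lemma 2.3 (Small Generator).** *Suppose that $Y_u$ is $T$-periodic and $\|u\|\le1$. Then there is a time-dependent Hamiltonian $Q_\tau$, $\tau\in[0,T]$, supported in $M_{A+3}$, whose time-$T$ map agrees with $\phi_h^T$ on $M_A$ and which satisfies*
$$\|Q\|\le e^{c(A+6)}\|u\|.$$

*Proof.* By Lemma 2.1, the isotopy $\phi_{h_u}^{-\tau}\circ\phi_h^\tau$ equals $\phi_h^T$ at time $T$. The flow of $h$ preserves $r$, and the flow of $h_u$ changes $r$ by at most $2$. So trajectories of this isotopy that start in $M_A$ stay in $M_{A+2}$.

Choose $\zeta:M\to[0,1]$ supported in $M_{A+3}$ and equal to $1$ near $M_{A+2}$. By (2.1), the Hamiltonian
$$Q_\tau=\zeta\cdot\big((h-h_u)\circ\phi^\tau_{h_u}\big)$$
has the same trajectories starting in $M_A$. Finally, $\|Q\|\le\sup_{M_{A+5}}|h-h_u|\le e^{c(A+6)}\|u\|$ by the mean value theorem. ∎

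## 3. Spheres Of Low Energy

In this section and the next, $(M,\Omega)$ is any symplectic manifold without boundary and $N\subset M$ is compact. Fix a compact neighborhood $N'$ of $N$ and a compatible almost complex structure $J$. Lengths are measured in the metric $\Omega(\cdot,J\cdot)$.

### 3.1. Energy

Let $S^1=\mathbb R/\mathbb Z$, and identify $\mathbb R_\sigma\times S^1_t$ with the complement of the poles in $S^2$.

**Definition 3.1.** A *perturbation* is a function $K:\mathbb R\times S^1\times M\to\mathbb R$ with compact support contained in $\mathbb R\times S^1\times N$. A *$K$-sphere* is a smooth null-homotopic map $v:S^2\to M$ satisfying
$$\partial_\sigma v+J\big(\partial_tv-X_K(\sigma,t,v)\big)=0. \tag{3.1}$$

A $K$-sphere is $J$-holomorphic near the poles and on $v^{-1}(M\setminus N)$. Its *energy* is the finite number
$$E(v)=\iint|\partial_\sigma v|^2\,d\sigma\,dt=\iint|\partial_tv-X_K|^2\,d\sigma\,dt.$$
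Equation (3.1) gives $|\partial_\sigma v|^2=\Omega(\partial_\sigma v,\partial_tv)-dK(\partial_\sigma v)$. We have $\int v^*\Omega=0$, and $K$ vanishes for large $|\sigma|$. Integrating therefore yields
$$E(v)=\iint(\partial_\sigma K)(\sigma,t,v)\,d\sigma\,dt. \tag{3.2}$$

### 3.2. Compactness

We use two standard facts. The first is the monotonicity lemma [Sik94, Prop. 4.3.1], which is a local statement.

- **(Monotonicity)** For every sufficiently small $\rho>0$, there is an $\hbar>0$ with the following property. For $x\in N'$, any non-constant proper $J$-holomorphic map from a connected Riemann surface to the open ball $B(x,\rho)$ that passes through $x$ has area at least $\hbar$.

Fix such a $\rho$, smaller than the distance from $N$ to $\partial N'$, and the corresponding $\hbar$. Restricting to a component of the preimage of a ball shows that every non-constant $J$-holomorphic sphere in $N'$ has area at least $\hbar$.

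The second fact is the simplest case of Gromov compactness [MS12, Ch. 4 and §8.1].

- **(Compactness)** Let $\Sigma\subset S^2$ be open, and let $v_k:\Sigma\to N'$ solve (3.1) for perturbations $K_k$. Suppose that the terms $X_{K_k}\otimes dt$ converge in $C^\infty_{\rm loc}$ on $\Sigma\times M$ and that $\sup_kE(v_k)<\hbar$. Then a subsequence of $v_k$ converges in $C^\infty_{\rm loc}(\Sigma)$.

Indeed, if the first derivatives blew up, rescaling would produce a non-constant $J$-holomorphic sphere in $N'$ of area less than $\hbar$.

**Lemma 3.2 (Confinement).** *A $K$-sphere $v$ that meets $N$ and has $E(v)<\hbar$ is contained in $N'$.*

*Proof.* Otherwise $v(z)=x\in\partial N'$ for some $z$. Let $S$ be the component of $v^{-1}(B(x,\rho))$ containing $z$. The ball is disjoint from $N$, so $v:S\to B(x,\rho)$ is a proper $J$-holomorphic map. If it were constant, then $S$ would be compact and hence equal to $S^2$, which is impossible because $v$ meets $N$. Thus $E(v)\ge\operatorname{area}(v|_S)\ge\hbar$. ∎

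### 3.3. Existence

The following is Gromov's degree argument. We include the proof for completeness.

**Lemma 3.3 (Existence).** *Let $K^\mu$, $\mu\in[0,1]$, be a smooth family of perturbations supported in a common compact set, with $K^0=0$. Fix $z\in S^2$ and $p\in N$. Suppose that, for some $E_0<\hbar$, every $K^\mu$-sphere has energy at most $E_0$. Then there is a $K^1$-sphere $v$ with $v(z)=p$.*

*Proof.* Let $\mathcal B$ be the Banach manifold of null-homotopic $W^{1,4}$ maps $v:S^2\to M$ with $v(z)=p$. The $K^\mu$-spheres in $\mathcal B$ are the zeros of the smooth Fredholm section
$$\mathcal F(\mu,v)=(dv-X_{K^\mu}\otimes dt)^{0,1}\qquad\text{over}\qquad[0,1]\times\mathcal B.$$
For fixed $\mu$, its index is $\dim M-\dim M=0$, by Riemann–Roch [MS12, App. C] and the point constraint. Its zero set $\mathcal Z$ is compact by Lemma 3.2 and (Compactness).

At $\mu=0$, the only zero is the constant map, by (3.2). The linearization there is $\bar\partial$ on maps $S^2\to T_pM$ that vanish at $z$, which is bijective.

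Suppose that there is no zero with $\mu=1$. Every smooth $(0,1)$-form along a smooth map $v$ is the restriction, to the graph of $v$, of a section of $\overline{\operatorname{Hom}}(TS^2,TM)$ over $S^2\times M$. Since $\mathcal Z$ is compact, there are finitely many such sections $\nu_1,\dots,\nu_\ell$ for which
$$\mathcal F(\mu,v)+\mu\sum_ja_j\,\nu_j(\cdot,v),\qquad a\in\mathbb R^\ell,$$
is transverse to zero along $\mathcal Z\times\{0\}$. Near $\mathcal Z\times\{0\}$, its zero set is an $(\ell+1)$-manifold whose boundary consists of the points $(0,p,a)$.

Choose a compact neighborhood $\mathcal V$ of $\mathcal Z\times\{0\}$ in this manifold that avoids $\mu=1$. The projection $a:\mathcal V\to\mathbb R^\ell$ is bounded away from zero on the frontier of $\mathcal V$. By Sard's theorem it has a small regular value. The preimage of this value is a compact 1-manifold with exactly one boundary point, which is impossible. ∎

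## 4. A Closing Criterion

The main result of this section says that a Hamiltonian cannot grow from zero to a definite size, while staying almost non-negative, unless it grows along some closed orbit.

**Proposition 4.1 (Closing Criterion).** *Fix an open interval $I\subset S^1$ and a function $G:I\times M\to\mathbb R$ with $dG_{t_0}(p)\neq0$ for some $(t_0,p)\in I\times N$. Then there is an $\epsilon>0$ with the following property. Let $H^\lambda:S^1\times M\to\mathbb R$, $\lambda\in[0,1]$, be a smooth family supported in $S^1\times N$ such that*
$$H^0=0,\qquad H^\lambda\ge-\epsilon\qquad\text{and}\qquad H^1=G\ \text{ on }I\times M. \tag{4.1}$$
*Then some $H^\lambda$ has a 1-periodic orbit $x$ with*
$$\int_{S^1}\partial_\lambda H^\lambda(t,x(t))\,dt>\epsilon .$$

The constant $\epsilon$ is independent of the size of $H^\lambda$ and of its derivatives. The next lemma is what makes this possible.

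**Lemma 4.2 (From Orbits To Loops).** *Let $H^\lambda$ be a smooth family supported in $S^1\times N$, and let $\epsilon>0$. Suppose that $\int\partial_\lambda H^\lambda(t,x)\,dt\le\epsilon$ for every $\lambda$ and every 1-periodic orbit $x$ of $H^\lambda$. Then there is a $C>0$ such that, for every $\lambda$ and every smooth loop $x:S^1\to M$,*
$$\int_{S^1}\partial_\lambda H^\lambda(t,x)\,dt\le2\epsilon+C\int_{S^1}|\dot x-X_{H^\lambda}(t,x)|^2\,dt. \tag{4.2}$$

*Proof.* Otherwise there are pairs $(\lambda_k,x_k)$ violating (4.2) with $C=k$, and we may assume that $\lambda_k\to\lambda$. The left side is bounded, so
$$e_k=\dot x_k-X_{H^{\lambda_k}}(t,x_k)\to0\quad\text{in }L^2.$$
The left side is also positive, so $x_k$ meets $N$. Outside $N$ we have $\dot x_k=e_k$, so $x_k$ lies in $N'$ for large $k$.

The derivatives $\dot x_k$ are bounded in $L^2$. By Arzelà–Ascoli, a subsequence converges uniformly to a loop $x$. Passing to the limit in the integral form of Hamilton's equation shows that $x$ is a 1-periodic orbit of $H^\lambda$. But $\int\partial_\lambda H^\lambda(t,x)\,dt\ge2\epsilon$, a contradiction. ∎

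*Proof of Proposition 4.1.* Fix a non-increasing function $\beta:\mathbb R\to[0,1]$ with
$$\beta=1\text{ on }(-\infty,0],\qquad\beta=0\text{ on }[1,\infty),\qquad|\beta'|\le2,\qquad\beta'(\tfrac12)\ne0 .$$
Suppose that the proposition is false. Then for every $\epsilon\in(0,\hbar/6)$, there is a family $H^\lambda$ satisfying (4.1) and the hypothesis of Lemma 4.2.

**Step 1.** We first bound the energy. Let $C$ be given by Lemma 4.2, and set $L=4C$ and $b(\sigma)=\beta(-\sigma/L)$. The function $b$ rises from $0$ to $1$ on $[-L,0]$, with $0\le b'\le 1/(2C)$. Define
$$K^\mu(\sigma,t,x)=\beta(\sigma)\cdot H^{\mu b(\sigma)}(t,x),\qquad\mu\in[0,1].$$
Since $H^0=0$, these perturbations are supported in $[-L,1]\times S^1\times N$, and $K^0=0$. By (3.2), any $K^\mu$-sphere $v$ satisfies
$$E(v)=\int_{-L}^0\mu\,b'(\sigma)\int_{S^1}(\partial_\lambda H)^{\mu b(\sigma)}(t,v)\,dt\,d\sigma+\int_0^1\beta'(\sigma)\int_{S^1}H^\mu(t,v)\,dt\,d\sigma .$$
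Applying (4.2) to each loop $v(\sigma,\cdot)$ bounds the first term by $2\epsilon+\frac12E(v)$. The second term is at most $\epsilon$, because $\beta'\le0$ and $H^\mu\ge-\epsilon$. Hence
$$E(v)\le6\epsilon<\hbar .$$

**Step 2.** We now let $\epsilon\to0$. By Step 1 and Lemmas 3.2 and 3.3, there is a $K^1$-sphere $v_\epsilon$ in $N'$ with
$$v_\epsilon(\tfrac12,t_0)=p\qquad\text{and}\qquad E(v_\epsilon)\le6\epsilon .$$
On the rectangle $\Sigma=(0,1)\times I$, we have $K^1=\beta(\sigma)G$, which is independent of $\epsilon$. By (Compactness), a subsequence of $v_\epsilon|_\Sigma$ converges to a solution $v$ of zero energy. That is,
$$\partial_\sigma v=0,\qquad\partial_tv=\beta(\sigma)X_{G_t}(v),\qquad v(\tfrac12,t_0)=p .$$
The first equation shows that $v(\sigma,t_0)=p$ for all $\sigma$, and that $\partial_tv(\sigma,t_0)$ is independent of $\sigma$. The second shows that this vector equals $\beta(\sigma)X_{G_{t_0}}(p)$. This is impossible, since $X_{G_{t_0}}(p)\ne0$ and $\beta$ is not constant on $(0,1)$. ∎

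## 5. Near-Periodicity And Strong Closing

We now apply the closing criterion to the symplectization $M$ of $Y$.

*Proof of Theorem 5.* Take $A$ and $F_s$ from Lemma 2.2, and let $N=M_{A+3}$. Let $\eta=1-\beta$, with $\beta$ as in Section 4.

**Step 1.** We first choose $\delta$. On $I=(0,\frac14)$, define
$$G_t=4\eta'(4t)\cdot(F_1-h)\circ\phi_h^{\eta(4t)} .$$
The function $G_{1/8}$ is non-zero and supported in $M_A$, so its differential is non-zero at some point of $N$. Let $\epsilon$ be given by Proposition 4.1, and set
$$\delta=\min\big(1,\ \tfrac14e^{-c(A+6)}\epsilon\big).$$
This depends only on $Y$, the family $f_s$ and $\kappa$.

**Step 2.** Suppose that $Y_u$ is $T$-periodic with $T\ge1$ and $T\|u\|<\delta$. Lemma 2.3 gives a Hamiltonian $Q$ with $4T\|Q\|\le\epsilon$. Define
$$\tau_1(t)=\eta(4t)+(T-1)\,\eta(4t-1),\qquad\tau_2(t)=T\,\eta(2t-1),$$
$$a(\lambda)=\eta(2\lambda),\qquad s(\lambda)=\eta(2\lambda-1).$$
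Thus $\tau_1$ rises from $0$ to $T$ on $[0,\frac12]$, and $\tau_2$ does so on $[\frac12,1]$. Likewise, $a$ rises from $0$ to $1$ on $[0,\frac12]$, and $s$ does so on $[\frac12,1]$. Consider the family
$$H^\lambda_t=\tau_1'(t)\cdot(F_{s(\lambda)}-h)\circ\phi_h^{\tau_1(t)}+a(\lambda)\,\tau_2'(t)\cdot Q_{\tau_2(t)} .$$
It is smooth on $S^1\times M$ and supported in $S^1\times N$. We have $H^0=0$, and $H^1=G$ on $I\times M$. Since $F_s\ge h$ and $\tau_2'\le4T$, we also have $H^\lambda\ge-\epsilon$.

Proposition 4.1 therefore gives a parameter $\lambda$ and a 1-periodic orbit $x$ of $H^\lambda$ with
$$\int_{S^1}\partial_\lambda H^\lambda(t,x)\,dt>\epsilon . \tag{5.1}$$

**Step 3.** Finally, we extract a Reeb orbit from $x$. For $\lambda\le\frac12$, the left side of (5.1) is at most $a'(\lambda)\,T\|Q\|\le\epsilon$. Hence $\lambda>\frac12$, so $a(\lambda)=1$ and $a'(\lambda)=0$.

Write $s=s(\lambda)$ and $\gamma(\tau)=\phi^\tau_{F_s}(x(0))$. By (2.1),
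$$x(t)=\phi_h^{-\tau_1(t)}\big(\gamma(\tau_1(t))\big)\qquad\text{for }t\in[0,\tfrac12].$$
So (5.1) reads
$$s'(\lambda)\int_0^T(\partial_sF_s)(\gamma(\tau))\,d\tau>\epsilon .$$
By Lemma 2.2(b), $\gamma$ meets $[-A,A]\times U$ and therefore lies in $M_A$. In particular, $x(\frac12)=\phi_h^{-T}(\gamma(T))$ lies in $M_A$.

On $[\frac12,1]$, the orbit $x$ follows the flow of $Q$ from time $0$ to time $T$. Lemma 2.3 gives
$$\gamma(0)=x(0)=x(1)=\phi_h^T\big(x(\tfrac12)\big)=\gamma(T).$$
Thus $\gamma$ is a $T$-periodic orbit of $F_s$ whose projection to $Y$ meets $U$. Lemma 2.2(c) completes the proof. ∎

*Proof of Theorem 4.* Let $u_i$ and $T_i$ be as in Definition 3, and let $T_i'$ be the least positive integer multiple of $T_i$ that is at least $1$. Then $Y_{u_i}$ is $T_i'$-periodic, and
$$T_i'\|u_i\|\le(T_i+1)\|u_i\|\to0 .$$
Given a non-zero $f\ge0$, apply Theorem 5 with $f_s=sf$, $\kappa=1$ and $(u,T)=(u_i,T_i')$ for large $i$. The resulting orbit meets $U=\{f>0\}\subset\operatorname{supp}(f)$. ∎
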